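\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}

\title{The topology of the cone of extremal K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We show that the set of K\"ahler classes containing an extremal
  metric need not be connected. In fact every finite simplicial complex
  is a retract of this set for some rational manifold without
  holomorphic vector fields. The examples are blowups of products of
  projective spaces along submanifolds, and the metrics come from the
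  gluing construction of Seyyedali-Sz\'ekelyhidi.
\end{abstract}
\maketitle

\section{Introduction}
A basic problem about a compact K\"ahler manifold $X$ is to describe
the set
\[ \mathcal{C}(X)\subset H^{1,1}(X,\RR) \]
of classes that contain an extremal metric in the sense of
Calabi~\cite{Cal82}. LeBrun-Simanca~\cite{LS94} proved that
$\mathcal{C}(X)$ is an open cone, and it can be a nonempty proper
subset of the K\"ahler cone~\cite{TF98, Ross06, ACGT08}. The first
question about its global shape is whether it is connected. If it were,
then starting from one extremal metric one could hope to reach all the
others by a continuity method in the K\"ahler class.

The recent Yau-Tian-Donaldson theorems of Boucksom-Jonsson~\cite{BJ}
and Trusiani~\cite{Tru26} characterize the rational points of
$\mathcal{C}(X)$ one class at a time, and Sektnan-Tipler~\cite{ST}
describe local wall-crossing phenomena. The closest global result that
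we know is in Sasaki geometry, where
Boyer-Huang-Legendre-T{\o}nnesen-Friedman~\cite{BHLT} found manifolds
on which the extremal Reeb fields form a disconnected set. To our
knowledge the K\"ahler question has remained open.

In this paper we answer it in the negative, and we show that much more
can happen. Our manifolds have no nonzero holomorphic vector fields, so
extremal metrics on them have constant scalar curvature (cscK), and the
classical Futaki invariant gives no obstruction.

\begin{thm}\label{thm:retract}
  Let $K$ be a nonempty finite simplicial complex. There is a rational
  projective manifold $X$, with no nonzero holomorphic vector fields,
  such that $\mathcal{C}(X)$ has a retract homeomorphic to $K$. If $K$
  embeds piecewise linearly in $\RR^D$, with $D\geq1$, then we can take
  $h^{1,1}(X)=D+2$.
\end{thm}

This follows from a more precise statement, for which we need some
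notation. If $M$ is a product of $D+1$ projective spaces with hyperplane
classes $\eta_0,\ldots,\eta_D$, we identify the open simplex
\[ \Delta=\Big\{(x_0,\ldots,x_D)\,:\,x_l>0,\ \sum x_l=1\Big\} \]
with the set of K\"ahler classes $\alpha=\sum x_l\eta_l$. Suppose that
$X=\Bl_SM$ for a connected submanifold $S$ of codimension at least two,
and let $E$ be the exceptional divisor. Every K\"ahler class on $X$ is
then a positive multiple of a unique class $\alpha-\epsilon E$ with
$\alpha\in\Delta$ and $\epsilon>0$. This is seen by pairing with lines
in the factors of $M$ that avoid $S$, and with lines in the fibers of
$E$.

\begin{thm}\label{thm:prescribe}
  Let $D\geq1$, and let $K,K'\subset\Delta$ be disjoint compact sets.
  There are a product $M$ of $D+1$ projective spaces and a connected
  submanifold $S\subset M$ such that $X=\Bl_SM$ has no nonzero
  holomorphic vector fields, and the following hold.
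  \begin{itemize}
  \item[(a)] There is an $\epsilon_0>0$ such that $\alpha-\epsilon E$
    contains a cscK metric whenever $\alpha\in K$ and
    $0<\epsilon<\epsilon_0$.
  \item[(b)] No K\"ahler class $\alpha-\epsilon E$ with $\alpha\in K'$
    contains a cscK metric, and the rational ones among these classes
    are K-unstable.
  \end{itemize}
\end{thm}

The main idea comes from Seyyedali-Sz\'ekelyhidi~\cite{SS}, who extended
the blowup theorems of Arezzo-Pacard~\cite{AP06},
Arezzo-Pacard-Singer~\cite{APS11} and Sz\'ekelyhidi~\cite{Sz12} from
points to submanifolds. They showed that for small $\epsilon$ the
existence of a cscK metric on $\Bl_SM$ is governed by the integral over
$S$ of the moment map of $M$. Their K\"ahler class on $M$ is fixed, and
we let it vary. When $S$ is a point the moment map is linear in
$\alpha$. When $\dim S$ is large its integral is a polynomial of high
degree, and we will see that its sign can be prescribed almost at will.

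This alone says nothing about the topology of $\mathcal{C}(X)$.
Stoppa~\cite{Sto10} and Della Vedova~\cite{DV} showed that an unstable
center gives an unstable blowup for small $\epsilon$, but a path of cscK
classes could go around this region through larger values of $\epsilon$.
We rule this out by giving $S$ a factor which leaves the averaged moment
map unchanged, and which forces $\epsilon$ to be small on the entire
part of the K\"ahler cone lying over $K'$.

We give two consequences. The second is in the spirit of the
universality theorems of Mn\"ev and Vakil (see \cite{Vak06}).

\begin{cor}\label{cor:components}
  For every $N$ there is a blowup $X$ of some $\PP^a\times\PP^b$ along a
  connected submanifold, so that $h^{1,1}(X)=3$, for which
  $\mathcal{C}(X)$ has at least $N$ components. Moreover $X$ has $N$
  cscK polarizations such that any path in the K\"ahler cone joining two
  of them meets an open set whose rational points are all K-unstable.
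\end{cor}
\begin{proof}
  Apply Theorem~\ref{thm:prescribe} with $D=1$, so that $\Delta$ is an
  interval. Let $K$ consist of $N$ rational points, and let $K'$ be a
  union of closed intervals of positive length, one between each pair of
  consecutive points.
\end{proof}

\begin{cor}
  Every finitely presented group is a retract of the fundamental group
  of a component of $\mathcal{C}(X)$, for some rational manifold $X$
  with $h^{1,1}(X)=7$.
\end{cor}
\begin{proof}
  Such a group is the fundamental group of a finite $2$-complex, and
  this complex embeds in $\RR^5$. Now apply Theorem~\ref{thm:retract}.
\end{proof}

Our examples have very large dimension, and we do not determine the full
homotopy type of $\mathcal{C}(X)$. We also do not know whether
$\mathcal{C}(X)$ can be disconnected for a surface, or when
$h^{1,1}(X)=2$.

In Section~\ref{sec:construction} we construct $S$, compute its moment
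map, and reduce both theorems to two propositions. The first of these,
on existence, is proved in Section~\ref{sec:gluing} using the gluing
method of \cite{SS}. The second, on instability, is proved in
Section~\ref{sec:unstable}.

\section{The construction}\label{sec:construction}

\subsection{A family of submanifolds}
As in \cite{APS11, SS} we use symmetry to control the moment map. Here
the symmetry group will be finite, and it will confine the moment map to
a line. Let $U$ be the four-dimensional irreducible representation of
the alternating group $A_5$, and let $U_0,U_1$ be the two
three-dimensional ones. Fix a curve $\bar C$ of genus two, and a
connected unramified Galois cover $C\to\bar C$ with group $A_5$. We say
that a line bundle on $C$ has \emph{level} $e$ if it is given as the
pullback of a line bundle of degree $e$ on $\bar C$. It then has degree
$60e$, and $A_5$ acts on it. Projective spaces are spaces of lines
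throughout.

\begin{lem}\label{lem:curves}
  Let $L,L'$ be line bundles on $C$ of level at least $5$.
  \begin{enumerate}
  \item There is an equivariant embedding $C\to\PP(U)$ under which
    $\cO(1)$ pulls back to $L$.
  \item There is a nowhere vanishing equivariant map
    $L^{-1}\to U_0\otimes\cO_C$.
  \item There are equivariant maps $L^{-1}\to U_1\otimes\cO_C$ and
    $L'^{-1}\to U_1\otimes\cO_C$ which are linearly independent at every
    point.
  \end{enumerate}
\end{lem}
\begin{proof}
  For a representation $W$, the equivariant maps
  $u:L^{-1}\to W\otimes\cO_C$ are the sections of
  $\bar L\otimes\mathcal{W}$ on $\bar C$, where $\mathcal{W}$ is the
  flat bundle defined by $W$. By Serre duality
  $H^1(\bar L\otimes\mathcal{W}(-x-y))=0$ for all $x,y\in\bar C$, since
  $\deg\bar L>4$. So these sections take arbitrary values on any
  subscheme of length two, and we can count dimensions.

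  Vanishing at a given point is a condition of codimension $\dim W$,
  which gives (2). Linear dependence of two vectors in $U_1$ has
  codimension two, which gives (3). For (1), linear dependence of two
  vectors in $U$ has codimension three. A general $u$ therefore defines
  an immersion which separates points in different orbits. Finally $u$
  identifies $z$ with $\gamma z$ only if $u(z)$ is an eigenvector of
  $\gamma$. For $\gamma\neq1$ the eigenspaces in $U$ have codimension at
  least two, so for general $u$ this does not happen.
\end{proof}

Our construction depends on the following data, which will be chosen in
this order:
\begin{itemize}
\item signs $\sigma_1,\ldots,\sigma_m\in\{\pm1\}$, not all negative, and
  linear forms $\ell_i=\sum_{l=0}^D\ell_{il}x_l$ with positive integer
  coefficients, for $i=1,\ldots,m$;
\item an integer $R\geq6$;
\item an integer $r\geq5$.
\end{itemize}
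Let $\Gamma=A_5^{m+2}$, and consider the external tensor products
\[ \mathbf{U}=U^{\otimes(m+2)},\qquad V_0=U_0^{\otimes m},\qquad
   V_1=U_1^{\otimes m}, \]
where the last two factors of $\Gamma$ act trivially on $V_0$ and $V_1$.
These representations are irreducible, and $V_0,V_1$ have the same
dimension but are not isomorphic. We set $V=V_0\oplus V_1$ and
\[ M=\PP(V)\times\PP(\mathbf{U})^D, \]
with $\eta_0$ the hyperplane class of $\PP(V)$. The group $\CC^*$ acts
on $M$ by $\rho(\lambda)(v_0,v_1)=(v_0,\lambda v_1)$, commuting with
$\Gamma$.

Write $Q=C\times C$. For $l=1,\ldots,D$, Lemma~\ref{lem:curves} and the
Segre map give an equivariant embedding
$\iota_l:C^m\times Q\to\PP(\mathbf{U})$ which has level $R\ell_{il}$ on
the $i$-th factor of $C^m$, and level $5$ on both factors of $Q$. Using
$(\iota_1,\ldots,\iota_D)$ we regard $\PP(V)\times C^m\times Q$ as a
submanifold of $M$.

Next let $H_0$ and $H_1$ be external tensor products of line bundles on
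$C^m$, whose levels on the $i$-th factor are $R\ell_{i0}-\sigma_i$ and
$R\ell_{i0}+\sigma_i$ respectively. Taking tensor products of the maps
in Lemma~\ref{lem:curves}, we obtain nowhere vanishing equivariant maps
\[ u_0:H_0^{-1}\to V_0\otimes\cO,\qquad u_1:H_1^{-1}\to V_1\otimes\cO,
   \qquad u_2:H_0^{-1}\to V_1\otimes\cO, \]
such that $u_1$ and $u_2$ are linearly independent at every point. For
$\tau\in\CC$ the maps $u_0+\tau u_2$ and $u_1$ span a subbundle
$F_\tau\cong H_0^{-1}\oplus H_1^{-1}$ of $V\otimes\cO$, and
$\PP(F_\tau)$ is a submanifold of $\PP(V)\times C^m$.

Finally choose a smooth divisor in $\bar C\times\bar C$, belonging to
the external tensor product of line bundles of degrees $r$ and $5$. This
product is very ample. The preimage $C_r\subset Q$ of the divisor is
smooth and $\Gamma$-invariant, and it is connected because it is ample.
Its class satisfies
\begin{equation}\label{eq:Cr}
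  [C_r]=O(r),\qquad C_r\cdot(C\times\{pt\})=60r,\qquad C_r^2=O(r).
\end{equation}
We define
\[ Y_\tau=\PP(F_\tau)\times Q,\qquad S_\tau=\PP(F_\tau)\times C_r. \]
Thus $S_\tau$ is a smooth divisor in the submanifold $Y_\tau\subset M$,
and $Y_\tau$ does not depend on $r$. Each $S_\tau$ is connected and
$\Gamma$-invariant, and $\rho(\lambda)S_\tau=S_{\lambda\tau}$. The
manifold that we are interested in is
\[ X=\Bl_SM,\qquad S=S_1, \]
and we also write $X_0=\Bl_{S_0}M$. Let $n=\dim M$, $d=\dim S=m+2$, and
$k=n-d$. Note that $k>2$.

\begin{lem}\label{lem:novf}
  No nonzero holomorphic vector field on $M$ is tangent to $S$.
  Consequently $X$ has no nonzero holomorphic vector fields.
\end{lem}
\begin{proof}
  Suppose that $\xi=(\xi_0,\ldots,\xi_D)$ is tangent to $S$. For
  $l\geq1$ the field $\xi_l$ is tangent to $\iota_l(C^m\times C_r)$,
  which is a product of curves of genus at least two. So $\xi_l$
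  vanishes on it. This set is connected, and it spans $\PP(\mathbf{U})$
  because it is $\Gamma$-invariant. The zero set of a nonzero vector
  field on projective space is a disjoint union of proper linear
  subspaces, so $\xi_l=0$.

  It follows that $\xi_0$ comes from an endomorphism $A$ of $V$ which
  preserves the subbundle $F_1$. Some $\sigma_i$ is positive, so
  $\mathrm{Hom}(H_0^{-1},H_1^{-1})=0$. Therefore $A$ preserves the line
  subbundle spanned by $u_0+u_2$, and acts on it by a constant. The
  fibers of this subbundle span a subrepresentation of $V$ contained in
  neither $V_0$ nor $V_1$, which must be all of $V$. Hence $A$ is a
  scalar and $\xi=0$. The last claim holds because vector fields on $X$
  descend to vector fields on $M$ that are tangent to $S$.
\end{proof}

\subsection{The moment map}
Fix $\Gamma$-invariant Hermitian forms on $\mathbf{U}$ and $V$. For
$\alpha\in\Delta$ let $\omega_\alpha\in\alpha$ be the corresponding
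product of Fubini-Study metrics, which is cscK. The function
\[ h=\frac{|v_1|^2}{|v_0|^2+|v_1|^2}-\frac12 \]
has mean zero on $M$, and up to a factor it is the Hamiltonian of the
circle in $\rho(\CC^*)$. Let $w(\alpha)$ be the average of $h$ over
$S_0$ with respect to $\omega_\alpha^d$.

The circle acts on the $\PP^1$-bundle $S_0\to Z=C^m\times C_r$, and the
reduced space at the level $h=y$ is $Z$ with the class
\[ \beta_y=\sum_{l=1}^Dx_l\eta_l+
   x_0\Big(\big(\tfrac12-y\big)H_0+\big(\tfrac12+y\big)H_1\Big). \]
By the Duistermaat-Heckman theorem
\begin{equation}\label{eq:DH}
  \alpha^d\cdot S_0=d\,x_0\int_{-1/2}^{1/2}\beta_y^{d-1}\,dy,\qquad
  w(\alpha)\,\alpha^d\cdot S_0
  =d\,x_0\int_{-1/2}^{1/2}y\,\beta_y^{d-1}\,dy.
\end{equation}
The degree of $\beta_y$ on the $i$-th factor of $C^m$ is
$60(R\ell_i(\alpha)+2\sigma_ix_0y)$, while its degree on $C_r$ does not
depend on $y$. It follows that
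\[ w(\alpha)=\frac{\int_{-1/2}^{1/2}yP(y)\,dy}{\int_{-1/2}^{1/2}P(y)\,dy},
   \qquad\text{where }
   P(y)=\prod_{i=1}^m\Big(1+\frac{2\sigma_ix_0y}{R\ell_i(\alpha)}\Big). \]
In particular $w$ is continuous and independent of $r$. As $R\to\infty$
we have, uniformly on $\Delta$,
\begin{equation}\label{eq:w}
  w(\alpha)=\frac{x_0}{6R}\sum_{i=1}^m\frac{\sigma_i}{\ell_i(\alpha)}
  +O(R^{-2}).
\end{equation}

\begin{lem}\label{lem:sign}
  Given disjoint compact sets $K,K'\subset\Delta$, we can choose
  $\sigma_i,\ell_i$ and $R$ so that $w<0$ on $K$ and $w>0$ on $K'$.
\end{lem}
\begin{proof}
  We claim that the functions $1/\ell$, with $\ell$ a linear form with
  positive real coefficients, span a dense subspace of
  $C^0(K\cup K')$. Suppose that a signed measure $\nu$ annihilates all
  of them, and let $\ell'$ be any linear form. For small $s$ the form
  $\sum x_l+s\ell'$ has positive coefficients, and on $\Delta$ it equals
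  $1+s\ell'$. Expanding $\int(1+s\ell')^{-1}d\nu=0$ in $s$ gives
  $\int\ell'^j\,d\nu=0$ for all $j$. Powers of linear forms span all
  polynomials, so $\nu=0$. This proves the claim.

  Thus some finite sum $\sum c_i/\ell_i$ is negative on $K$ and positive
  on $K'$. Absorbing $|c_i|$ into $\ell_i$ we can assume that
  $c_i=\pm1$. We perturb the coefficients of the $\ell_i$ to be
  rational, and then multiply all of the $\ell_i$ by a common
  denominator. By adding two terms that cancel, we can ensure that some
  sign is positive. The result now follows from \eqref{eq:w}, by taking
  $R$ large.
\end{proof}

\subsection{The two main propositions}
The sign of $w$ controls the existence of cscK metrics on $X$, in the
following sense.

\begin{prop}\label{prop:exist}
  Suppose that $w<0$ on a compact set $K\subset\Delta$. For each $r$
  there is an $\epsilon_0>0$ such that $\alpha-\epsilon E$ contains a
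  cscK metric for all $\alpha\in K$ and $0<\epsilon<\epsilon_0$.
\end{prop}

\begin{prop}\label{prop:unstable}
  Suppose that $w>0$ on a compact set $N\subset\Delta$. If $r$ is
  sufficiently large, then every rational K\"ahler class
  $\alpha-\epsilon E$ on $X$, with $\alpha$ in the interior of $N$, is
  K-unstable.
\end{prop}

Assuming these, we can prove our main results.

\begin{proof}[Proof of Theorem~\ref{thm:prescribe}]
  Let $N\subset\Delta$ be a compact neighborhood of $K'$ disjoint from
  $K$. By Lemma~\ref{lem:sign} we can arrange that $w<0$ on $K$ and
  $w>0$ on $N$. We then fix $r$ as in Proposition~\ref{prop:unstable}.
  Lemma~\ref{lem:novf} and Proposition~\ref{prop:exist} give everything
  except (b), and Proposition~\ref{prop:unstable} gives (b) for rational
  classes.

  Suppose that some class $\alpha-\epsilon E$ with $\alpha\in K'$
  contains a cscK metric. Since $X$ has no holomorphic vector fields,
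  all nearby classes do as well, by \cite{LS94}. The space
  $H^{1,1}(X,\RR)$ is spanned by divisors, so we obtain a rational cscK
  class lying over the interior of $N$. A cscK polarization is
  K-semistable by Donaldson~\cite{Don05}, and this contradicts
  Proposition~\ref{prop:unstable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
  Embed $K$ as a subpolyhedron of $\Delta$. Let $N\subset\Delta$ be a
  compact regular neighborhood of $K$, with a retraction $q:N\to K$. We
  apply Theorem~\ref{thm:prescribe} with $K'=\partial N$. Let
  $\pi:\mathcal{C}(X)\to\Delta$ be the continuous map sending
  $c(\alpha-\epsilon E)$ to $\alpha$.

  By (a), for a fixed small $\epsilon$ the formula
  $j(\alpha)=\alpha-\epsilon E$ defines an embedding
  $j:K\to\mathcal{C}(X)$. By (b) the image of $\pi$ misses $\partial N$,
  so $\pi^{-1}(N)$ is both open and closed in $\mathcal{C}(X)$. The map
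  which equals $j\circ q\circ\pi$ on $\pi^{-1}(N)$, and which sends the
  complement to a point of $j(K)$, is a retraction onto $j(K)$.
\end{proof}

\section{The gluing problem}\label{sec:gluing}
In this section we prove Proposition~\ref{prop:exist}. All of the data,
including $r$, are fixed.

\subsection{Gluing in families}
The metrics $\omega_\alpha$ all have the same group $G$ of Hamiltonian
isometries, which is a product of projective unitary groups. They also
have the same space $\overline{\mathfrak{g}}$ of Hamiltonian functions,
in which we include the constants. For $\lambda>0$, let
$\mu(\alpha,\lambda)\in\overline{\mathfrak{g}}$ be the function of mean
zero such that
\[ \int_M\mu(\alpha,\lambda)\,f\,\omega_\alpha^n
   =\int_{S_\lambda}f\,\omega_\alpha^d \]
for all $f\in\overline{\mathfrak{g}}$ of mean zero. This is the moment
map of \cite{SS}, evaluated at $S_\lambda$.

We recall the two results of \cite{SS} that we need, specialized to our
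situation: $\omega_\alpha$ is cscK, $S_\lambda$ has codimension $k>2$,
and its stabilizer in $G$ is finite by Lemma~\ref{lem:novf}. We use the
numbering of the arXiv version, and we write $\delta$ for the gluing
parameter. First, \cite[Theorem 1]{SS} says that if
$\mu(\alpha,\lambda)=0$, then $\Bl_{S_\lambda}M\cong X$ has an extremal
metric in $\alpha-\delta^2E$ for all small $\delta$. Second, there is a
gluing result \cite[Proposition 7]{SS} which holds for any value of the
moment map. For small $\delta$ it provides a K\"ahler metric
$\omega_\delta+\ddb u\in\alpha-\delta^2E$ on $\Bl_{S_\lambda}M$, and a
function $f\in\overline{\mathfrak{g}}$, such that
\begin{equation}\label{eq:glue}
  \Scal(\omega_\delta+\ddb u)-\frac12\nabla f\cdot\nabla u=f,
\end{equation}
\begin{equation}\label{eq:expand}
  f=\mathrm{const}+c\,\delta^{2k-2}\mu(\alpha,\lambda)+O(\delta^\kappa).
\end{equation}
Here $\omega_\delta$ is an explicit approximate solution, modeled on the
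Burns-Simanca metric in the directions normal to $S_\lambda$. The
constant $c\neq0$ depends only on the dimensions, and $\kappa>2k-2$.

The first result is enough when $K$ is finite, and hence for
Corollary~\ref{cor:components}. For general $K$ we need the following
supplement to the second.

\begin{lem}\label{lem:uniform}
  Let $K\subset\Delta$ and $J\subset(0,\infty)$ be compact. The range of
  $\delta$ in which \eqref{eq:glue} is solved, and the error bound in
  \eqref{eq:expand}, can be chosen independently of
  $(\alpha,\lambda)\in K\times J$. The function $f$ is
  $\Gamma$-invariant, and for fixed $\alpha$ and $\delta$ it depends
  continuously on $\lambda$.
\end{lem}
\begin{proof}
  We pull back by $\rho(\lambda)$. The submanifold $S$ and the blowup
  $X$ are then fixed, and we have a smooth family of cscK metrics
  $\rho(\lambda)^*\omega_\alpha$ on $M$, indexed by the compact set
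  $K\times J$. The kernels of their Lichnerowicz operators are the
  spaces $\rho(\lambda)^*\overline{\mathfrak{g}}$, which have constant
  dimension. We check the three steps of the proof in \cite{SS} for this
  family.

  \begin{itemize}
  \item The estimates for the approximate solutions and for the
    nonlinear terms are in \cite[Proposition 4, Lemmas 5 and 8,
    Proposition 13, Lemma 14]{SS}. The metric on $M$ enters them in two
    ways. One is through bounds on the metric, its inverse and their
    derivatives, in a finite atlas adapted to $S$. These bounds are
    uniform by compactness. The other is through the Green's function of
    the Lichnerowicz operator, integrated over $S$. Since the kernel has
    constant dimension, the Green's function and its expansion along the
    diagonal vary smoothly with the parameters. So these estimates are
    uniform.

  \item The bound for the inverse of the linearized operator in weighted
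    spaces \cite[Proposition 9]{SS} is proved by contradiction. If there
    were no uniform bound, we would have $\delta_i\to0$, parameters
    $(\alpha_i,\lambda_i)$, and pairs $(u_i,f_i)$ of norm one whose
    images tend to zero. After passing to a subsequence the parameters
    converge, so the metrics on $M$ converge smoothly to a member of the
    family. The weighted Schauder estimates are uniform, and so the
    argument of \cite{SS} produces a nonzero limit solving one of three
    linear problems. The first is on $M\setminus S$, with the limiting
    metric. The other two are on $\Bl_0\CC^k\times\CC^{n-k}$ and
    $(\CC^k\setminus\{0\})\times\CC^{n-k}$, and they do not involve the
    parameters. By \cite[Lemmas 10, 11, 12]{SS} none of these problems
    has a nonzero solution in the weighted space, a contradiction.

  \item The solution $(u,f)$ is obtained in \cite[Proposition 15]{SS}
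    from the unique fixed point of a contraction on a ball. The radius
    of the ball and the admissible range of $\delta$ are determined by
    the constants in the previous two steps, and the radius gives the
    error bound in \eqref{eq:expand}. So both are uniform.
  \end{itemize}

  For fixed $\delta$ the contraction varies continuously with the
  parameters, and its Lipschitz constant is at most $1/2$. Hence its
  fixed point varies continuously. Finally $\Gamma$ preserves $S$ and
  all of the metrics, so it commutes with the contraction. By uniqueness
  it preserves the fixed point.
\end{proof}

\subsection{Solving for the position of the center}
\begin{proof}[Proof of Proposition~\ref{prop:exist}]
  For $\lambda\geq0$ let $I(\alpha,\lambda)$ be the average of $h$ over
  $S_\lambda$ with respect to $\omega_\alpha^d$. This is a continuous
  function, and $I(\alpha,0)=w(\alpha)$. Since $u_1$ and $u_2$ are
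  everywhere independent, $S_1$ is disjoint from $\{v_1=0\}$. It follows
  that the minimum of $h$ on $S_\lambda=\rho(\lambda)S_1$ tends to $1/2$
  as $\lambda\to\infty$. As $w<0$ on $K$, we can find
  $0<\lambda_-<\lambda_+$ and $c_0>0$ such that
  \begin{equation}\label{eq:ends}
    I(\alpha,\lambda_-)\leq-c_0,\qquad I(\alpha,\lambda_+)\geq c_0
    \qquad\text{for all }\alpha\in K.
  \end{equation}

  By Schur's lemma the $\Gamma$-invariant elements of
  $\overline{\mathfrak{g}}$ are spanned by $1$ and $h$. Since
  $S_\lambda$ is $\Gamma$-invariant we have
  \[ \mu(\alpha,\lambda)=b(\alpha)\,I(\alpha,\lambda)\,h,\qquad
     b(\alpha)=\frac{\alpha^d\cdot S}{\int_Mh^2\,\omega_\alpha^n}>0. \]
  In particular for each $\alpha\in K$ the moment map vanishes at some
  $\lambda$, and \cite[Theorem 1]{SS} gives a cscK metric in
  $\alpha-\epsilon E$ for $\epsilon$ small depending on $\alpha$.

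  To make this uniform, we apply Lemma~\ref{lem:uniform} with
  $J=[\lambda_-,\lambda_+]$. The function $f$ is $\Gamma$-invariant, so
  $f=\mathrm{const}+a(\alpha,\lambda,\delta)h$, where $a$ is continuous
  in $\lambda$ and
  \[ a(\alpha,\lambda,\delta)=c\,\delta^{2k-2}b(\alpha)I(\alpha,\lambda)
     +O(\delta^\kappa). \]
  By \eqref{eq:ends} there is a $\delta_0>0$ such that for all
  $\delta<\delta_0$ and $\alpha\in K$, the numbers
  $a(\alpha,\lambda_\pm,\delta)$ have opposite signs. Therefore $a=0$
  for some $\lambda\in J$. For this $\lambda$ the function $f$ is
  constant, and \eqref{eq:glue} says that $\omega_\delta+\ddb u$ is a
  cscK metric on $\Bl_{S_\lambda}M$. The isomorphism with $X$ induced by
  $\rho(\lambda)$ preserves the class $\alpha-\delta^2E$, so we can take
  $\epsilon_0=\delta_0^2$.
\end{proof}

\section{The unstable classes}\label{sec:unstable}
In this section we prove Proposition~\ref{prop:unstable}, using the
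degeneration of $X$ to $X_0$. The signs $\sigma_i$, the forms $\ell_i$,
the integer $R$ and the compact set $N$ are fixed. All constants,
including those implicit in $O(\cdot)$, are independent of $r$,
$\epsilon$ and $\alpha\in N$.

\subsection{The K\"ahler cone}
The curve $C_r$ has two purposes. It forces $\epsilon$ to be small, and
it ensures that the K\"ahler classes on $X$ that we care about remain
K\"ahler on $X_0$.

\begin{lem}\label{lem:cone}
  Let $r$ be sufficiently large. If $\alpha$ is in the interior of $N$
  and $\alpha-\epsilon E$ is a K\"ahler class on $X$, then
  $\epsilon<5/r$, and $\alpha-\epsilon E$ is a K\"ahler class on $X_0$.
\end{lem}
\begin{proof}
  Since $S_\tau$ is a divisor in $Y_\tau$, the strict transform
  $\widetilde{Y}_\tau$ in $\Bl_{S_\tau}M$ is isomorphic to
  $Y_\tau=\PP(F_\tau)\times Q$, and $E$ restricts to $S_\tau$ on it. So
  the restriction of $\alpha-\epsilon E$ to $\widetilde{Y}_\tau$ is the
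  sum of the pullback of an ample class on $\PP(F_\tau)$ and the
  pullback of
  \[ \theta=\alpha|_Q-\epsilon[C_r]. \]
  The class $\theta$ does not depend on $\tau$. Taking $\tau=1$ we see
  that $\theta$ is ample. The degree of $\alpha$ on $C\times\{pt\}$ is
  $300(1-x_0)$, so \eqref{eq:Cr} gives $\epsilon<5/r$. Taking $\tau=0$
  we see that $\alpha-\epsilon E$ is ample on $\widetilde{Y}_0$.

  Choose a line bundle $L$ on $M$ such that $\mathcal{I}_{Y_0}\otimes L$
  is globally generated. We can do this independently of $r$. In local
  coordinates we have $S_0=\{z_1=\ldots=z_k=0\}$ and
  $Y_0=\{z_1=\ldots=z_{k-1}=0\}$, from which
  \[ \mathcal{I}_{Y_0}\cdot\cO_{X_0}
     =\cO_{X_0}(-E)\cdot\mathcal{I}_{\widetilde{Y}_0}. \]
  So the base locus of $L-E$ on $X_0$ is contained in
  $\widetilde{Y}_0$. For large $r$ the class $\alpha-\epsilon L$ is nef
  on $M$, since $N$ is compact and $\epsilon<5/r$. Therefore
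  \[ \alpha-\epsilon E=(\alpha-\epsilon L)+\epsilon(L-E) \]
  is nonnegative on every curve in $X_0$ that is not contained in
  $\widetilde{Y}_0$. We have already dealt with the curves in
  $\widetilde{Y}_0$, so $\alpha-\epsilon E$ is nef on $X_0$.

  The positive multiples of the classes satisfying our hypothesis form
  an open set, and we have shown that all of them are nef on $X_0$. By
  Kleiman's theorem they are ample on $X_0$.
\end{proof}

\subsection{The Donaldson-Futaki invariant}
Consider the vector bundle
\[ \mathcal{V}=(V_0\otimes\cO)\oplus(V_1\otimes\cO(1)) \]
on $\PP^1$, and let $\mathcal{M}=\PP(\mathcal{V})\times\PP(\mathbf{U})^D$.
We view $\tau$ as the section of $\cO(1)$ vanishing at $0$. Then
$u_0+\tau u_2$ and $u_1$ span a subbundle
\[ \mathcal{F}\cong H_0^{-1}\oplus(H_1^{-1}\otimes\cO(1)) \]
of $\mathcal{V}$ over $C^m\times\PP^1$. This gives submanifolds
\[ \mathcal{S}=\PP(\mathcal{F})\times C_r\ \subset\
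   \mathcal{Y}=\PP(\mathcal{F})\times Q\ \subset\ \mathcal{M}, \]
which are smooth over $\PP^1$. Over $\tau\in\CC$ the fiber of
$\mathcal{S}$ is $S_\tau$. Away from $0$ we can trivialize $\cO(1)$ by
$\tau$, which identifies $(\mathcal{M},\mathcal{S})$ with
$(M,S)\times(\PP^1\setminus\{0\})$. The action of $\CC^*$ on the base of
this product extends over $0$, where it is given by $\rho$. Thus
$\mathcal{X}=\Bl_{\mathcal{S}}\mathcal{M}$ is a compactified test
configuration for $X$ with central fiber $X_0$. We write $\mathcal{E}$
for its exceptional divisor.

Let $p$ be the class of a fiber over $\PP^1$, and set
\[ \zeta=c_1(\cO_{\PP(\mathcal{V})}(1))+\frac12p,\qquad
   \mathcal{A}=x_0\zeta+\sum_{l=1}^Dx_l\eta_l,\qquad
   \mathcal{A}_\epsilon=\mathcal{A}-\epsilon\mathcal{E}. \]
Since $\deg\mathcal{V}=\frac12\dim V$, the top power of $\zeta$ on
$\PP(\mathcal{V})$ vanishes, and $K_{\PP(\mathcal{V})/\PP^1}$ is a
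multiple of $\zeta$. Consequently
\begin{equation}\label{eq:vanish}
  \mathcal{A}^{n+1}=0,\qquad
  K_{\mathcal{M}/\PP^1}\cdot\mathcal{A}^n=0.
\end{equation}

\begin{lem}\label{lem:weight}
  We have $\mathcal{A}^{d+1}\cdot\mathcal{S}
  =-(d+1)\,x_0\,w(\alpha)\,\alpha^d\cdot S$.
\end{lem}
\begin{proof}
  On a bundle $\PP(L_0^{-1}\oplus L_1^{-1})$, the $(j+1)$-st power of
  the hyperplane class pushes forward to
  \[ \sum_{i=0}^jL_0^iL_1^{j-i}=(j+1)\int_{-1/2}^{1/2}
     \Big(\big(\tfrac12-y\big)L_0+\big(\tfrac12+y\big)L_1\Big)^j\,dy. \]
  We apply this to $\mathcal{S}\to Z\times\PP^1$, with $L_0=H_0$ and
  $L_1=H_1-p$. Expanding $\mathcal{A}^{d+1}$ by the binomial theorem we
  get
  \[ \mathcal{A}^{d+1}\cdot\mathcal{S}
     =(d+1)x_0\int_{-1/2}^{1/2}(\beta_y-x_0yp)^d\,dy
     =-(d+1)d\,x_0^2\int_{-1/2}^{1/2}y\,\beta_y^{d-1}\,dy. \]
  The result follows from \eqref{eq:DH}, since $S$ and $S_0$ are
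  homologous.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unstable}]
  Let $\alpha_\epsilon=\alpha-\epsilon E$ be a rational K\"ahler class
  on $X$, with $\alpha$ in the interior of $N$. By Lemma~\ref{lem:cone},
  once $r$ is large we have $\epsilon<5/r$, and $\mathcal{A}_\epsilon$
  is ample on every fiber of $\mathcal{X}$. By the formula of
  Wang~\cite{Wang12} and Odaka~\cite{Od13}, the Donaldson-Futaki
  invariant of $(\mathcal{X},\mathcal{A}_\epsilon)$ is a positive
  multiple of
  \[ \Phi=K_{\mathcal{X}/\PP^1}\cdot\mathcal{A}_\epsilon^n
     -\frac{n}{n+1}\,
     \frac{K_X\cdot\alpha_\epsilon^{n-1}}{\alpha_\epsilon^n}\,
     \mathcal{A}_\epsilon^{n+1}. \]
  We need to show that $\Phi<0$.

  Let $\gamma$ be a class on $\mathcal{M}$ of complex degree $n+1-j$.
  The number $\gamma\cdot(-\mathcal{E})^j$ vanishes for $0<j<k$, and it
  equals $-\gamma\cdot\mathcal{S}$ for $j=k$. For $j>k$ it is the
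  integral over $\mathcal{S}$ of $\gamma$ times a universal polynomial
  in the Chern classes of the normal bundle. The total Chern class of
  the normal bundle is the restriction of
  \[ c(N_{\mathcal{Y}/\mathcal{M}})\,(1+[C_r]), \]
  and $\mathcal{Y}$ does not depend on $r$. So each of these numbers is
  a sum of integrals over $\mathcal{Y}$ of fixed classes against powers
  $[C_r]^i$ with $i\geq1$. We have $[C_r]^3=0$, because $Q$ is a
  surface. It then follows from \eqref{eq:Cr} that
  \[ \gamma\cdot(-\mathcal{E})^j=O(r)\qquad\text{for all }j\geq1, \]
  uniformly for $\gamma$ in a bounded set. The same argument applies to
  $E\subset X$.

  Using $\epsilon<5/r$ and $k>2$ we find that
  \[ \alpha_\epsilon^n=\alpha^n+O(r\epsilon^k),\qquad
     K_X\cdot\alpha_\epsilon^{n-1}
     =K_M\cdot\alpha^{n-1}+O(r\epsilon^{k-1}), \]
  where both errors tend to zero as $r\to\infty$. Hence the quotient
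  appearing in $\Phi$ is bounded for large $r$. Next, by
  \eqref{eq:vanish},
  \[ \mathcal{A}_\epsilon^{n+1}=O(r\epsilon^k),\qquad
     K_{\mathcal{M}/\PP^1}\cdot\mathcal{A}_\epsilon^n=O(r\epsilon^k), \]
  while
  \[ \mathcal{E}\cdot\mathcal{A}_\epsilon^n
     =\binom{n}{k-1}\epsilon^{k-1}\mathcal{A}^{d+1}\cdot\mathcal{S}
     +O(r\epsilon^k). \]
  Since $K_{\mathcal{X}/\PP^1}=K_{\mathcal{M}/\PP^1}+(k-1)\mathcal{E}$
  and $r\epsilon<5$, Lemma~\ref{lem:weight} gives
  \[ \epsilon^{1-k}\,\Phi
     =-(k-1)\binom{n}{k-1}(d+1)\,x_0\,w(\alpha)\,\alpha^d\cdot S+O(1). \]
  On $N$ the function $x_0w$ has a positive lower bound, independent of
  $r$. In addition $\alpha^d\cdot S$ is $\alpha\cdot C_r$ times a
  positive function of $\alpha$ that is independent of $r$, so
  $\alpha^d\cdot S\geq c_1r$ on $N$ for some $c_1>0$. Therefore
  $\Phi<0$ once $r$ is sufficiently large, for all of the classes under
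  consideration.
\end{proof}

This completes the proofs of Theorems~\ref{thm:retract} and
\ref{thm:prescribe}.

\end{document}
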